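\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Smooth Classification of Multiaxial $U(n)$-Spheres\\ with More than $n$ Axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}
\maketitle

\section{Introduction}

Many of the first nonlinear actions of connected groups on spheres, such as those on the Brieskorn varieties, look locally like a sum of $k$ copies of the defining representation of $O(n)$, $U(n)$ or $Sp(n)$; see \cite{bredon,davis}. The smooth actions of this kind were classified up to concordance by Davis and Hsiang \cite{dh} for $U(n)$ and $Sp(n)$, and by Davis, Hsiang and Morgan \cite{dhm} for $O(n)$. These classifications require $k\le n$. The restriction is used to show that every such sphere is pulled back from its linear model, so that surgery can be applied.

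Two things are known for $k>n$. When $n=1$, the unitary actions are the semifree circle actions, and there are the exact sequences of Rothenberg and Sondow \cite{rs} and the rank calculations of Browder and Petrie \cite{bp}. For arbitrary $n$, Cappell, Weinberger and Yan \cite{cwy} classified the {\em topological} actions that come with an isovariant simple homotopy equivalence to the linear one. As far as we know, the smooth problem has remained open whenever $k>n\ge 2$.

In this paper we solve that problem for $U(n)$ and $Sp(n)$, for all $k>n$ and for fixed sets of dimension at least five. The solution has the same form as for $n=1$. It consists of exact sequences for the concordance groups, an explicit formula for their ranks, and invariants that determine an action up to finite ambiguity. No map to the linear model is assumed. Such a map need not exist, and the main step is to show that the obstruction to finding one lies in a finite group.

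Throughout, $k>n\ge 1$ and $l\ge 5$. Let $V_n$ be the space of complex $n\times k$ matrices, with $U(n)$ acting by left multiplication. A smooth $U(n)$-manifold is {\em $k$-axial} if it has a fixed point and every orbit has an invariant neighborhood isomorphic to an invariant open subset of $V_n\times{\bb R}^j$. Here $j$ is the dimension of the fixed set. Let
\[
\Theta_l=\Theta_l(k,n)
\]
be the set of oriented $k$-axial homotopy spheres with $l$-dimensional fixed set, modulo {\em concordance}, that is, $k$-axial $h$-cobordism. It is an abelian group under connected sum at fixed points. We call a $k$-axial sphere {\em semilinear} if the fixed set of every $U(i)\subset U(n)$ is a homotopy sphere. By Lemma \ref{semilinear}, $\Theta_l$ also classifies semilinear spheres up to orientation preserving equivariant diffeomorphism.

The orbit spaces have dimension $m=l+2kn-n^2$. Put
\[
\varepsilon=\begin{cases}1,& k\text{ even and } l\equiv 3 \bmod 4,\\ 0,&\text{otherwise},\end{cases}
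\qquad
\eta=\begin{cases}1,& k-n\text{ odd and } m\equiv 0 \bmod 4,\\ 0,&\text{otherwise}.\end{cases}
\]
We write $\Gr(n,k)$ for the Grassmannian of $n$-planes in ${\bb C}^k$.

\begin{theorem}\label{main1}
The group $\Theta_l(k,n)$ is finitely generated, and there is an exact sequence
\[
0\to{\bb Q}^{\varepsilon}\to\Theta_l(k,n)\otimes{\bb Q}\xrightarrow{\;p\;}
\bigoplus_{q+l+n^2+2n\equiv 0\,(4)}H^q(\Gr(n,k-1);{\bb Q})\to{\bb Q}^{\eta}\to 0.
\]
Thus its rank is $N+\varepsilon-\eta$, where $N$ counts the sequences of integers satisfying
\[
k-n-1\ge\lambda_1\ge\dotsb\ge\lambda_n\ge 0,\qquad
l+n^2+2n+2\textstyle\sum\lambda_i\equiv 0\bmod 4.
\]
\end{theorem}

The map $p$ records the Pontryagin classes of a normal invariant defined on the orbit space. The term ${\bb Q}^\eta$ is a signature relation among these classes. The term ${\bb Q}^\varepsilon$ comes from the signature of cobordisms of the fixed set.

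\begin{corollary}\label{main2}
The group $\Theta_l(k,n)$ is infinite if and only if one of the following holds.
\begin{enumerate}
\item $k\ge n+2$ and $l+n$ is even.
\item $k$ is even and $l\equiv 3\bmod 4$.
\end{enumerate}
In these cases the standard sphere $S^{2kn+l}$ has infinitely many inequivalent smooth $k$-axial $U(n)$-actions.
\end{corollary}

The integral statement involves two more objects. Let $C_n$ be the cone of positive semidefinite Hermitian $k\times k$ matrices of rank at most $n$. The map $x\mapsto x^*x$ identifies $V_n/U(n)$ with $C_n$. Let $Y_n$ be the one-point compactification of $C_n$.

\begin{definition*}
The space ${\mc A}={\mc A}(k,n)$ consists of the continuous maps $u$ from $Y_n$ to the complex $k\times k$ matrices such that $u(\infty)=I$, the matrix $u(A)$ is invertible when $A$ has rank less than $n$, and $u(A)$ is injective on $\im A$ when $A$ has rank $n$. Its base point is the constant map $I$.
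\end{definition*}

A smooth equivariant map is {\em stratified} if it preserves isotropy groups and, at each point, its differential is an isomorphism between the nontrivial parts of the isotropy representations. A {\em structure} on a semilinear sphere $\Sigma$ is a stratified map from $\Sigma$ to the linear sphere $(V_n\times{\bb R}^l)\cup\infty$ that is an orientation preserving diffeomorphism over a neighborhood of $\infty$. Let $S_l$ be the group of semilinear spheres with a structure, up to equivariant diffeomorphism and stratified homotopy fixed over a neighborhood of $\infty$.

\begin{theorem}\label{main3}
There are long exact sequences
\[
\dotsb\to\Theta_{l+1}\xrightarrow{\omega}\pi_l{\mc A}\to S_l\to\Theta_l\xrightarrow{\omega}\pi_{l-1}{\mc A},
\]
\[
\dotsb\to[\Sigma^{l+1}Y_n,G/O]\xrightarrow{\theta}\Lambda_{l+1}\to S_l\to[\Sigma^lY_n,G/O]\xrightarrow{\theta}\Lambda_l,
\]
with the following properties.
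\begin{enumerate}
\item The groups $\pi_j{\mc A}$ are finite for $j\ge 3$.
\item $\Lambda_l$ is the direct sum of $L_l({\bb Z})$, present only if $k$ is even, and $L_m({\bb Z})$, present only if $k-n$ is odd.
\end{enumerate}
\end{theorem}

The second sequence is the surgery sequence of Browder and Quinn \cite{bq}. We compute $\Lambda_l$ by cancelling adjacent strata whose link is ${\bb C}P^{2r}$. This cancellation goes back to \cite{dh} and was developed for all $k$ in \cite{cwy}. The homology of $Y_n$ was first found by Bass, in the appendix to \cite{cwy}. The homomorphism $\omega$ extends the knot invariant of the semifree theory. The main new ingredient is part 1, which we deduce from the Leray--Hirsch theorem for a flag manifold.

The invariant $\omega$ has finite order, but it cannot be left out.

\begin{theorem}\label{main4}
For every $n$ there are infinitely many $l$ for which $\omega$ is nonzero on $\Theta_l(n+1,n)$. Hence there are semilinear $(n+1)$-axial $U(n)$-spheres that admit no structure.
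\end{theorem}

The fixed set of $U(1)$ in a $k$-axial $U(n)$-sphere is a $k$-axial $U(n-1)$-sphere. In the topological setting of \cite{cwy}, when $k-n$ is odd, this fixed set in the linear sphere can be replaced by any isovariantly simple homotopy equivalent manifold. Smooth actions behave differently.

\begin{theorem}\label{main5}
Suppose $n\ge 2$. The image of the restriction $\Theta_l(k,n)\to\Theta_l(k,n-1)$ has rank $\varepsilon$ and is annihilated by $p$. In particular, if $l+n$ is odd, infinitely many smooth $k$-axial $U(n-1)$-spheres do not occur as the fixed set of $U(1)$ in any smooth $k$-axial $U(n)$-sphere.
\end{theorem}

All these results are proved in Section \ref{concord}, and Section \ref{quat} gives the versions for $Sp(n)$. We do not evaluate the torsion of $\Theta_l$, since already for $k=n+1$ the groups $\pi_j{\mc A}$ are unstable homotopy groups of $U(k)$. We also do not treat $O(n)$, or fixed sets of dimension less than five.

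\section{Strata of Smooth Multiaxial $U(n)$-Manifolds}\label{strata}

Let $M$ be a compact $k$-axial manifold. A point has {\em rank} $i$ if its isotropy group is conjugate to $U(n-i)$. The orbits of rank $i$ form the pure stratum $X^i$ of $X=M/U(n)$, and those of rank at most $i$ form the closed stratum $X_i$. If the fixed set has dimension $l$, then $X^i$ is a manifold of dimension
\[
m_i=l+2ki-i^2.
\]
The normal representation at a point of rank $i$ consists of the $(n-i)\times(k-i)$ matrices. Hence the link of $X^i$ in $X_{i+1}$ is ${\bb C}P^{k-i-1}$. A tube around the points of rank $i$ is a bundle over $X^i$ with the connected structure group $U(i)\times U(k-i)$. See \cite{davis,davis2} for this description.

The stratum $X^i$ is the quotient by $U(i)$ of the free part of $M^{U(n-i)}$. The complement of the free part has codimension at least $2(k-i+1)\ge 4$. If $M^{U(n-i)}$ is connected, then its orbits are null-homotopic, because there is a fixed point. In that case
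\begin{equation}\label{pi1}
\pi_1X^i=\pi_1M^{U(n-i)}.
\end{equation}

The group $U(i)$ and its maximal torus have the same fixed set in $M$. By Smith theory \cite{bredon}, the fixed sets in a $k$-axial homotopy sphere are therefore integral homology spheres, and those in a concordance are homology cobordisms. Their fundamental groups can be removed.

\begin{lemma}\label{semilinear}
Every class in $\Theta_l$ contains a semilinear sphere, which is unique up to orientation preserving equivariant diffeomorphism. Every semilinear sphere is a union of two linear disks along their boundaries.
\end{lemma}

We derive the lemma from two propositions. In them, ``the fixed sets'' are those of $U(i)$ for $0\le i\le n$.

\begin{proposition}\label{plus}
Suppose $M$ is a compact $k$-axial manifold whose fixed sets are connected, have dimension at least five, and have $H_1=0$. Then there is a $k$-axial cobordism, relative to the boundary, from $M$ to a manifold with simply connected fixed sets. It restricts to a homology cobordism on every fixed set.
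\end{proposition}

\begin{proof}
We treat $X^0,\dotsc,X^n$ in this order. Choose a compact manifold $B$ in the interior of $X^i$ whose complement is a collar. By \eqref{pi1}, $\pi_1B$ is perfect.

Perform the plus construction on $B$ with handles, as in \cite{kervaire}. First attach $2$-handles to $B\times[0,1]$ to kill $\pi_1B$. Since $H_1B=0$, their relative homology classes lift to disjoint embedded $2$-spheres in the new end. Choose the framings of the handles so that these spheres have trivial normal bundles, and attach $3$-handles along them. We get a simply connected cobordism $B'$ with $H_*(B',B)=0$, whose other end is simply connected.

The tube over $B$ is classified by a map to a simply connected space, so it extends to a bundle over $B'$. Glue this bundle to $M\times[0,1]$ along the tube in $M\times 1$. On each fixed set we have attached a bundle over $B'$ along its restriction to $B$. The relative homology is therefore zero, and by duality it is also zero relative to the other end. The strata of rank less than $i$ are unchanged, and the stratum of rank $i$ has become simply connected. After the last step, apply \eqref{pi1}.
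\end{proof}

\begin{proposition}\label{hcob}
The following hold.
\begin{enumerate}
\item Suppose $W$ is a $k$-axial cobordism whose fixed sets are simply connected $h$-cobordisms, and $W^{U(n)}$ is a product of dimension at least five. Then $W$ is equivariantly a product.
\item A structure on a semilinear sphere induces a homotopy equivalence on each pure stratum of the orbit space.
\end{enumerate}
\end{proposition}

\begin{proof}
In part 1, the inclusion of either end is an equivariant homotopy equivalence. It is thus a homotopy equivalence on each closed stratum of the orbit space. It follows that each pure stratum has zero compactly supported cohomology relative to that end. By duality it has zero homology relative to the other end, and by \eqref{pi1} it is simply connected. Now extend the product structure on $W^{U(n)}$ over a tube, remove the tube, and apply the relative $h$-cobordism theorem to the next stratum. Continuing through the strata, as in \cite{bq}, proves part 1.

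In part 2, the map has degree one on every fixed set, so it is an equivariant homotopy equivalence. As before, it induces an isomorphism on the compactly supported cohomology of each pure stratum. Duality and \eqref{pi1} finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{semilinear}]
Proposition \ref{plus} gives a homology cobordism from a given sphere to a semilinear one. Applied again to this cobordism, it gives a concordance. Given a concordance between two semilinear spheres, Proposition \ref{plus} makes its fixed sets simply connected, and then Proposition \ref{hcob} shows that it is a product.

For the last statement, remove two linear disks centered at fixed points and use Proposition \ref{hcob}. The remaining part of the fixed set of $U(n)$ is a product. This holds for $l=5$ too, because smooth homotopy $5$-spheres are standard \cite{km}.
\end{proof}

\section{Homotopy Properties of the Linear Model}\label{model}

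We first explain the role of ${\mc A}$. A {\em framing} of $V_n\times{\bb R}^j$ is a stratified map to $V_n$ that agrees with the projection $\pr$ outside a compact set. For $j\ge 1$, homotopy classes of framings are added by placing their supports side by side in the ${\bb R}^j$ direction.

\begin{lemma}\label{framing}
The homotopy classes of framings of $V_n\times{\bb R}^j$ form a group isomorphic to $\pi_j{\mc A}$.
\end{lemma}

\begin{proof}
By the first fundamental theorem of invariant theory, the polynomial equivariant maps $V_n\to{\bb C}^n$ are generated over the invariants by the $k$ columns. The same generators serve for smooth maps \cite{poenaru}. Thus every smooth equivariant map $V_n\times{\bb R}^j\to V_n$ has the form
\[
\phi(x,t)=x\,g(x,t),
\]
where $g$ is a smooth invariant function with values in the $k\times k$ matrices. For a given $\phi$, the possible $g$ form an affine space. If $\phi=\pr$ outside a compact set, a cutoff function lets us take $g=I$ outside a compact set.

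Suppose $x$ has rank less than $n$, and let $W=\im x$. The nontrivial part of the isotropy representation at $x$ is $\mathrm{Hom}({\bb C}^k,W^\perp)$. The differential of the invariant function $g$ vanishes on it, so $d\phi$ acts there by $v\mapsto v\,g(x,t)$. Hence $\phi$ is stratified at $(x,t)$ if and only if $g(x,t)$ is invertible. If $x$ has rank $n$, the condition is that $xg$ has rank $n$. Equivalently, $g^*$ is injective on $\im x^*=\im x^*x$.

These are the conditions defining ${\mc A}$, for $u_t(x^*x)=g(x,t)^*$. They are open in the uniform topology, since an element of ${\mc A}$ is invertible on a neighborhood of $Y_{n-1}$. A compact family in ${\mc A}$ can therefore be made equal to $I$ near infinity and approximated by smooth invariant functions. The same arguments apply to homotopies.
\end{proof}

The main result of this section is the following.

\begin{theorem}\label{finite}
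The group $\pi_j{\mc A}$ is finite for $j\ge 3$. If $k=n+1$, it is isomorphic to $\pi_{j+k^2-1}U(k)$.
\end{theorem}

The proof needs to know how the top stratum $P=C_n-C_{n-1}$ is attached to $Y_{n-1}$. Let $E$ be the tautological bundle over $\Gr=\Gr(n,k)$. The map $A\mapsto\im A$ makes $P$ the bundle of positive definite forms on $E$. By the logarithm, this is an oriented real vector bundle of rank $n^2$. Fix a unit vector $e\in{\bb C}^k$. Let $\Gr'\subset\Gr$ consist of the planes containing $e$, and let $P'$ be the part of $P$ over $\Gr'$.

\begin{proposition}\label{cone}
The following hold.
\begin{enumerate}
\item The inclusion $Y_{n-1}\to Y_n$ is null-homotopic.
\item The composition $\tilde H^q(Y_{n-1})\xrightarrow{\delta}H_c^{q+1}(P)\to H_c^{q+1}(P')$ is an isomorphism.
\item $\tilde H^q(Y_n)\cong H^{q-n^2-2n}(\Gr(n,k-1))$.
\end{enumerate}
\end{proposition}

Part 3 is Bass's calculation \cite[Appendix]{cwy}, which he obtained from a cell decomposition.

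\begin{proof}
The set $Z=C_{n-1}\cup P'$ is closed in $C_n$. It is preserved by $A\mapsto A+t\,ee^*$ for $t\ge 0$, because if this raises the rank, the new image contains $e$. The resulting map $Z\times[0,\infty)\to Z$ is proper, as one sees from the trace. Hence $Z^+=Z\cup\infty$ is contractible.

Part 1 follows from $Y_{n-1}\subset Z^+\subset Y_n$. Part 2 follows from the exact sequence of $(Z^+,Y_{n-1})$. The sequence of $(Y_n,Z^+)$ gives $\tilde H^*(Y_n)=H_c^*(P-P')$. Projection along $e$ makes $\Gr-\Gr'$ a complex vector bundle of rank $n$ over $\Gr(n,k-1)$. Part 3 now follows from the Thom isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Write $GL_k=GL_k({\bb C})$, and put
\[
{\mc H}=\Map_*(Y_n,GL_k)\subset{\mc A},\qquad {\mc B}=\Map_*(Y_{n-1},GL_k).
\]
The semialgebraic pair $(Y_n,Y_{n-1})$ is a finite CW pair, so the restriction ${\mc H}\to{\mc B}$ is a fibration. The group ${\mc H}$ acts on ${\mc A}$ by left multiplication. Lifting homotopies through this action shows that ${\mc A}\to{\mc B}$ is a fibration as well. Let ${\mc H}_0\subset{\mc A}_0$ be the two fibres. We will show that the connecting map
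\[
\partial\colon\pi_j{\mc B}\to\pi_{j-1}{\mc H}_0\to\pi_{j-1}{\mc A}_0
\]
is a rational isomorphism of finitely generated groups for every $j\ge 3$. The first statement then follows from the exact sequence of ${\mc A}\to{\mc B}$.

We begin by identifying the fibres. Let $\Gamma_c$ denote the sections over $P$ that are standard outside a compact set. A compact family in ${\mc A}_0$ is close to $I$ near $Y_{n-1}$, and can be deformed linearly to equal $I$ there. Over $P$, no condition is placed on the restriction of $u$ to $Q=E^\perp$. Hence there are weak equivalences
\[
{\mc H}_0\simeq\Gamma_c(GL_k),\qquad {\mc A}_0\simeq\Gamma_c(\Inj(E,{\bb C}^k)),
\]
where $\Inj$ denotes the injective linear maps. The invertible maps that are the identity on $E$ deformation retract to $\Aut Q$. We therefore have a fibration
\begin{equation}\label{gauge}
\Gamma_c(\Aut Q)\to{\mc H}_0\to{\mc A}_0.
\end{equation}

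Next we compute the rational homotopy groups, using rational cohomology. Let $\xi$ be a complex bundle of rank $r$ over $P$. The group $\pi_{j-1}\Gamma_c(\Aut\xi)$ is the $j$-th homotopy group of the space of maps $P\to BU(r)$ that agree with a classifying map of $\xi$ outside a compact set. For $j\ge2$ it is finitely generated. The Chern classes give a rational equivalence from $BU(r)$ to a product of Eilenberg--MacLane spaces. By Thom's description of the corresponding mapping spaces \cite{thom},
\[
\pi_{j-1}\Gamma_c(\Aut\xi)\otimes{\bb Q}=\bigoplus_{a=1}^rH_c^{2a-j}(P).
\]
The isomorphism sends $v$ to $c(\xi_v)-c(\xi)$, where $\xi_v$ is the bundle over $P\times S^j$ with clutching function $v$. In the same way,
\[
\pi_j{\mc B}\otimes{\bb Q}=\bigoplus_{a=1}^k\tilde H^{2a-j-1}(Y_{n-1}).
\]
The map $\pi_j{\mc B}\to\pi_{j-1}{\mc H}_0$ is induced by $Y_n/Y_{n-1}\to\Sigma Y_{n-1}$, so it is $\delta$ on each summand. By the Whitney formula, the first map in \eqref{gauge} multiplies $c(Q_v)-c(Q)$ by $c(E)$.

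Put $H=H^*(\Gr)$, and identify $H_c^{*}(P)$ with $H$ by the Thom isomorphism. Let $H'\subset H$ be the image of the injective map $\delta$. Introduce a variable $T$ of degree two. Encode $(z_a)\in\pi_{j-1}{\mc H}_0\otimes{\bb Q}$ by $\sum z_aT^{k-a}$, and $(y_a)\in\pi_{j-1}\Gamma_c(\Aut Q)\otimes{\bb Q}$ by $\sum y_aT^{k-n-a}$. The first map in \eqref{gauge} becomes multiplication by the monic polynomial
\[
\chi(T)=T^n+c_1(E)T^{n-1}+\dotsb+c_n(E),
\]
from polynomials of degree less than $k-n$ in $T$ to those of degree less than $k$. It is injective, with cokernel $H[T]/(\chi)$. Consequently $\partial\otimes{\bb Q}$ is the part in degree $2k-j-n^2$ of the multiplication map
\begin{equation}\label{lh}
H'\otimes\langle 1,T,\dotsc,T^{k-1}\rangle\to H[T]/(\chi).
\end{equation}

By the projective bundle theorem, $H[T]/(\chi)$ is the cohomology of the manifold of flags $\ell\subset E\subset{\bb C}^k$, where $\ell$ is a line and $T=-c_1(\ell)$. Project this flag manifold to ${\bb C}P^{k-1}$ by forgetting $E$. The classes $1,T,\dotsc,T^{k-1}$ form a basis of the cohomology of the base. The fibre over ${\bb C}e$ is $\Gr'$, and part 2 of Proposition \ref{cone} says that $H'$ restricts isomorphically onto $H^*(\Gr')$. By the Leray--Hirsch theorem, \eqref{lh} is an isomorphism. This proves the finiteness.

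If $k=n+1$, then $Q$ is a line bundle, and $\pi_i\Gamma_c(\Aut Q)=H_c^{1-i}(P;{\bb Z})=0$ for $i\ge 1$. Comparing the two fibrations over ${\mc B}$ gives $\pi_j{\mc A}=\pi_j{\mc H}$ for $j\ge3$. Moreover, $C_n$ is the boundary of the cone of all positive semidefinite matrices. It projects homeomorphically onto the traceless Hermitian matrices, so $Y_n=S^{k^2-1}$. The second statement follows.
\end{proof}

\section{Structure Set of the Linear Model}\label{surgery}

A stratified map can be deformed through stratified maps to one that is a bundle map on the tubes \cite{davis2}. By Proposition \ref{hcob}, $S_l$ is therefore the smooth structure set of Browder and Quinn for the disk in $V_n\times{\bb R}^l$, relative to its boundary. All pure strata of the orbit space are simply connected and have dimension at least five.

We use the following results of \cite{bq}; see also \cite{weinberger}. Write $L_l[a,b]$ for the surgery group of the strata of $C_b\times{\bb R}^l$ of ranks $a,\dotsc,b$, relative to the lower strata and to infinity. It is defined for $0\le a\le b\le k$.
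\begin{enumerate}
\item There is a long exact sequence
\[
\dotsb\to L_{l+1}[0,n]\to S_l\to[\Sigma^lY_n,G/O]\xrightarrow{\theta}L_l[0,n],
\]
natural for restriction to closed strata. Its maps are homomorphisms for the addition given by the ${\bb R}^l$ direction.
\item For $a\le c<b$ there is a long exact sequence
\[
\dotsb\to L_l[c+1,b]\to L_l[a,b]\to L_l[a,c]\to L_{l-1}[c+1,b]\to\dotsb.
\]
\item $L_l[i,i]=L_{m_i}({\bb Z})$, and $L_l[i,i]\to L_{l-1}[i+1,i+1]$ is the transfer of the link bundle.
\end{enumerate}
We put $\Lambda_l=L_l[0,n]$. The next proposition is the counterpart of the splitting of surgery obstructions in \cite{cwy}, and its proof uses their method, including the passage to one more stratum.

\begin{proposition}\label{lgroup}
The group $\Lambda_l$ is as in part 2 of Theorem \ref{main3}. For even $k$, the projection to $L_l({\bb Z})$ is restriction to the fixed set. For odd $k-n$, the summand $L_m({\bb Z})$ is the image of $L_l[n,n]$.
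\end{proposition}

\begin{proof}
Suppose $k-i$ is odd. The link between the strata of ranks $i$ and $i+1$ is then ${\bb C}P^r$ with $r=k-i-1$ even. Over a simply connected base, the transfer is given by tensoring with the intersection form of the fibre \cite{lr}. This form is $\langle1\rangle$, so the transfer is an isomorphism and $L_*[i,i+1]=0$.

Suppose $k-n$ is even. Starting from the top, we can discard the pairs $[n-1,n]$, $[n-3,n-2]$, and so on. Nothing remains if $k$ is odd, and $L_l[0,0]$ remains if $k$ is even.

Suppose $k-n$ is odd. Since $L_*[n,n+1]=0$, the restriction $L_*[0,n+1]\to L_*[0,n-1]$ is an isomorphism. It factors through $L_*[0,n]$. Hence $L_*[0,n]\to L_*[0,n-1]$ is split surjective, and
\[
L_l[0,n]=L_l[n,n]\oplus L_l[0,n-1].
\]
The second summand was computed in the previous case.
\end{proof}

\begin{theorem}\label{rational}
The group $S_l$ is finitely generated, and there is an exact sequence
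\[
0\to{\bb Q}^\varepsilon\to S_l\otimes{\bb Q}\xrightarrow{\;p\;}\bigoplus_j\tilde H^{4j}(\Sigma^lY_n;{\bb Q})\to{\bb Q}^\eta\to0.
\]
\end{theorem}

\begin{proof}
The groups $\Lambda_{l+1}$ and $[\Sigma^lY_n,G/O]$ are finitely generated, and so is $S_l$. The Pontryagin classes identify $[\Sigma^lY_n,G/O]\otimes{\bb Q}$ with the sum in the statement. It remains to determine $\theta\otimes{\bb Q}$.

The inclusion $Y_0\to Y_n$ is null-homotopic by Proposition \ref{cone}. Every normal invariant is thus trivial on the fixed set, and $\theta$ has zero component in $L_l({\bb Z})$.

Suppose $k-n$ is odd and $m\equiv0\bmod4$. Choose an element of $\pi_m(G/O)$ with nonzero signature obstruction \cite{km}. Pull it back along the map $\Sigma^lY_n\to S^m$ that collapses the complement of a disk in the top stratum. The obstruction of the resulting normal invariant is the image of a nonzero element of $L_l[n,n]={\bb Z}$. Hence $\theta\otimes{\bb Q}$ maps onto the summand $L_m({\bb Z})\otimes{\bb Q}$.

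The image of $\theta$ in $\Lambda_l$ therefore has rank $\eta$. The same argument for $l+1$ shows that the rational cokernel in $\Lambda_{l+1}$ is $L_{l+1}({\bb Z})\otimes{\bb Q}$ for even $k$, and zero for odd $k$. It has dimension $\varepsilon$.
\end{proof}

\section{Concordance Groups of Multiaxial Spheres}\label{concord}

We now compare $S_l$ with $\Theta_l$. By Lemma \ref{semilinear}, we may work with semilinear spheres and diffeomorphisms. We will use the equivariant disk theorem: two orientation preserving equivariant embeddings of the linear disk in a semilinear sphere are ambient isotopic. It holds because the fixed set and the group $GL_k({\bb C})\times GL^+_l({\bb R})$ are connected.

\begin{proof}[Proof of Theorem \ref{main3}]
In view of Theorem \ref{finite} and Section \ref{surgery}, only the first sequence remains to be constructed. The map $S_l\to\Theta_l$ forgets the structure. The map $\pi_l{\mc A}\to S_l$ sends a framing $\phi$ to the structure $(x,t)\mapsto(\phi(x,t),t)$ on the linear sphere.

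Let $D$ be the group of isotopy classes of compactly supported equivariant diffeomorphisms of $V_n\times{\bb R}^{l-1}$. For $h\in D$, cut the linear sphere along $V_n\times{\bb R}^{l-1}\times0$ and reglue by $h$. Call the result $\Sigma_h$. The supports of two elements of $D$ can be moved apart, so $D$ is abelian, and
\[
h\mapsto\Sigma_h\in\Theta_l,\qquad h\mapsto[\pr\circ h]\in\pi_{l-1}{\mc A}
\]
are homomorphisms. The first is onto. Indeed, a semilinear sphere is a union of two linear disks, and by the disk theorem in their boundary the gluing map can be made the identity on a hemisphere.

We claim that $\Sigma_h$ has a structure if and only if $[\pr\circ h]=0$. Suppose $f$ is a structure. By the disk theorem, we may assume that $f$ is the identity near $\infty$. Then $\pr\circ f$ restricts to a framing on each slice $V_n\times{\bb R}^{l-1}\times s$, and equals $\pr$ when $|s|$ is large. At $s=0$ the two sides give framings $\phi$ and $\phi\circ h$, and both are homotopic to $\pr$. Hence $\pr\circ h\simeq\phi\circ h\simeq\pr$.

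Conversely, suppose there is a homotopy of framings from $\pr\circ h$ to $\pr$. Use it on the slices on one side of the cut, and use $\pr$ on the other side. This gives a stratified map $\Sigma_h-\infty\to V_n$ that is standard near infinity. Pair it with any smooth invariant map to ${\bb R}^l$ that is standard near infinity. The result is a structure, and the claim is proved.

The linear sphere has a structure, so $\omega(\Sigma_h)=[\pr\circ h]$ is well defined. The claim also gives exactness at $\Theta_l$.

For exactness at $S_l$, consider a structure $f$ on the linear sphere. Again we may assume it is the identity near $\infty$. Write $f=(\phi,\psi)$, with $\phi$ a framing and $\psi$ an invariant map to ${\bb R}^l$. The linear homotopy from $\psi$ to the projection keeps $f$ stratified. Hence $f$ comes from $[\phi]\in\pi_l{\mc A}$.

Finally, $[\phi]$ maps to zero in $S_l$ exactly when $(x,t)\mapsto(\phi(x,t),t)$ is stratified homotopic to a compactly supported equivariant diffeomorphism $h$ of $V_n\times{\bb R}^l$. By the same linear homotopy, this means $\phi\simeq\pr\circ h$. That is, $[\phi]$ lies in $\omega(\Theta_{l+1})$.
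\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{main3}, the map $S_l\to\Theta_l$ has finite kernel and cokernel. Combine this with Theorem \ref{rational} and part 3 of Proposition \ref{cone}. The sequences $(\lambda_i)$ index the Schubert classes of $\Gr(n,k-1)$, and the class of $(\lambda_i)$ has degree $2\sum\lambda_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main2}]
We determine when $N>\eta$. If $l+n$ is odd, then $N=\eta=0$. If $k=n+1$, the Grassmannian is a point and $N=\eta$.

Suppose $l+n$ is even and $k\ge n+2$. The sum $\sum\lambda_i$ takes every value from $0$ to $d=n(k-n-1)\ge1$, so $N\ge1$. If $\eta=1$, then $k\ge n+3$ and $d\ge2$. In this case the values $d$ and $d-2$ both contribute, because $l+n^2+2n+2d=m$. So $N\ge2$.

Thus $N>\eta$ exactly in case 1, while $\varepsilon=1$ exactly in case 2. The actions on the standard sphere form a subgroup of finite index, because the group of homotopy spheres is finite \cite{km}.
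\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $k=n+1$. Choose a prime $q$ with $2q\ge k^2+4$, and put $l=2q-k^2+2\ge6$. By Theorem \ref{finite}, $\pi_{l-1}{\mc A}=\pi_{2q}U(k)$. Since $q\ge k$, the group $SU(k)$ is $q$-locally a product of spheres, one of which is $S^3$. Hence $\pi_{2q}U(k)$ has an element $\alpha$ of order $q$ \cite{serre}.

The group $S_{l-1}$ has no element of order $q$. Indeed, $[\Sigma^{l-1}Y_n,G/O]=\pi_{2q}(G/O)$ is finite of order prime to $q$. The top summand of $\Lambda_l$ is $L_{2q+1}({\bb Z})=0$, and $\theta$ vanishes on the other summand. So the image of $\Lambda_l$ in $S_{l-1}$ is $0$ or $L_l({\bb Z})$, which has no odd torsion.

Therefore $\alpha$ maps to zero in $S_{l-1}$. By Theorem \ref{main3}, it lies in $\omega(\Theta_l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main5}]
Rationally we may replace $\Theta_l$ by $S_l$. Passing to the fixed set of $U(1)$ corresponds to restriction from $Y_n$ to $Y_{n-1}$. By part 1 of Proposition \ref{cone}, this kills all normal invariants. Hence the image lies in the kernel ${\bb Q}^\varepsilon$ of $p$. For even $k$, this kernel is identified with $L_{l+1}[0,0]\otimes{\bb Q}$ both for $n$ and for $n-1$, compatibly with restriction. The rank of the image is therefore $\varepsilon$.

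If $l+n$ is odd, then $\Theta_l(k,n-1)$ falls under case 1 of Corollary \ref{main2}. So $p$ is nonzero on infinitely many of its elements.
\end{proof}

\section{Multiaxial $Sp(n)$-Spheres}\label{quat}

Replace $V_n$ by the quaternionic $n\times k$ matrices and $U(n)$ by $Sp(n)$. This defines a group $\Theta^{Sp}_l(k,n)$, together with the corresponding $Y_n$, ${\mc A}$ and $S_l$. The orbit space now has dimension $m=l+4kn-n(2n+1)$. We list the changes in the proofs.

Section \ref{strata} carries over as it stands. The groups $Sp(i)$ are connected, they have the same fixed sets as their maximal tori, and the codimensions only increase. The links become ${\bb H}P^{k-i-1}$. For even $r$, the intersection form of ${\bb H}P^r$ is $\langle1\rangle$, so Proposition \ref{lgroup} is unchanged. The disk theorem holds because $GL_k({\bb H})$ is connected. Lemma \ref{framing} uses the first fundamental theorem for the symplectic group.

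The bundle $P\to\Gr$ now has rank $2n^2-n$, and $\Gr-\Gr'$ has real rank $4n$ over the quaternionic Grassmannian $\Gr_{\bb H}(n,k-1)$. Part 3 of Proposition \ref{cone} becomes
\[
\tilde H^q(Y_n)\cong H^{q-2n^2-3n}(\Gr_{\bb H}(n,k-1)).
\]
The cohomology of this Grassmannian has total rank $\binom{k-1}{n}$ and lies in degrees divisible by four. Also $2n^2+3n\equiv n$ and $m\equiv l+n\bmod4$.

In the proof of the finiteness in Theorem \ref{finite}, replace the Chern classes by the symplectic Pontryagin classes, and give $T$ degree four. These classes generate $H^*(BSp(r))$ freely, and they satisfy the Whitney formula and the projective bundle theorem. The flag manifold fibres over ${\bb H}P^{k-1}$ with fibre $\Gr'$, so \eqref{lh} is again an isomorphism. The proofs of Theorems \ref{rational} and \ref{main3} now give the following.

\begin{theorem}
Theorem \ref{main3} holds for $Sp(n)$. The group $\Theta_l^{Sp}(k,n)$ is finitely generated, and its rank is given as follows.
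\begin{enumerate}
\item If $l+n\not\equiv0\bmod4$, the rank is $\varepsilon$.
\item If $l+n\equiv0\bmod4$ and $k-n$ is even, the rank is $\binom{k-1}{n}+\varepsilon$.
\item If $l+n\equiv0\bmod4$ and $k-n$ is odd, the rank is $\binom{k-1}{n}-1+\varepsilon$.
\end{enumerate}
\end{theorem}

\end{document}
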